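# Exponentially Convergent Uniform-Lattice Monte Carlo for Harmonically Trapped Fermi Gases in One and Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Fourier-accelerated lattice Monte Carlo method for trapped fermions with zero-range attraction, and prove that its total discretization error is exponentially small in the number $N_x$ of lattice points per direction. The interaction vertices remain in continuous space and time, and the lattice serves only to carry particles across time intervals in which they do not interact. There is no Trotter error and no numerical tuning of the coupling. In one dimension the bounds are explicit and hold at every coupling, particle number and polarization. In two dimensions the zero-range limit is reached with a number of vertices that is only logarithmic in the cutoff. For a fixed system, a bias $\varepsilon$ in the ground-state energy and density costs $O(\ln^2(1/\varepsilon)\ln\ln(1/\varepsilon))$ operations per configuration in one dimension, and $O(\ln^4(1/\varepsilon))$ for the unpolarized gas in two. Conventional lattices require a power of $1/\varepsilon$.

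## I. Introduction

Lattice Monte Carlo calculations for ultracold atoms must resolve both the trap and an interaction of zero range. Berger, Drut and Porter [1] addressed the first problem by comparing a Gauss-Hermite lattice [2] with a uniform hard-wall lattice, which admits fast Fourier transforms (FFTs). They found numerical agreement for up to eight fermions in one dimension and proposed the uniform lattice as a route to higher dimensions. Related lattice calculations have since covered two-dimensional traps [3], as well as finite temperature and spin imbalance in one dimension [4].

The second problem limits the accuracy of all these calculations, because the wavefunction is singular at contact. In one dimension, Ref. [5] finds energy errors of order $M^{-1}$ with $M$ plane waves, $M^{-2}$ with a renormalized coupling, and $M^{-3}$ after a transcorrelation. Faster convergence has been observed in few-body diagonalizations with effective interactions [6]. Auxiliary-field Monte Carlo, however, relies on improved actions [7] and on power-law extrapolations in the lattice spacing and time step [8,9].

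Expanding in the interaction [10] removes the time step. On a lattice this can be done at a cost linear in the projection time $\beta$ [11], but the lattice error remains. In continuous space [12] the cost is cubic in $\beta$, and beyond one dimension an ultraviolet cutoff must still be removed. Continuum path integrals are also available in one dimension [13].

In this work we obtain a cost linear in $\beta$ together with a proved exponentially small error. We start from the expansion of Refs. [10,12] and divide each propagator into a recent part, summed directly, and a smooth history, stored on a lattice. This division is borrowed from the heat-potential algorithm of Greengard and Strain [14]. The new results are the many-body transfer matrix that it produces, the bounds on its spectrum and sampling measure, and the polylogarithmic cost of the two-dimensional zero-range limit. All results are analytical; we report no simulations.

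## II. General Overview of the Method

We set $\hbar=m=\omega=1$ and consider $N=N_\uparrow+N_\downarrow$ fermions in $d=1$ or $2$ dimensions, with $N_\sigma\ge1$. The free Hamiltonian $H_{\rm f}$ is the sum of the one-body operators $h=(p^2+x^2)/2$. The propagator $K_t=e^{-th}$ has the Mehler kernel

$$K_t(x,x')=(2\pi\sinh t)^{-d/2}\exp\Big[-\frac{|x-x'|^2}{2\sinh t}-\frac{\tanh(t/2)}{2}\big(|x|^2+|x'|^2\big)\Big].\tag{1}$$

With $n_\sigma(f)=c_\sigma^\dagger(f)c_\sigma(f)$ and $f_y=K_\delta(\cdot,y)$, let

$$H_\delta=H_{\rm f}-gW,\qquad W=\int d^dy\;n_\uparrow(f_y)\,n_\downarrow(f_y).\tag{2}$$

For $d=1$ we take $\delta=0$ and any $g>0$. This is the contact Hamiltonian $H$ of Ref. [1], defined as a quadratic form. For $d=2$ we take $\delta>0$ and set

$$\frac2g=F_\delta(\kappa),\qquad F_\delta(x)=\frac1\pi\sum_{j\ge0}\frac{e^{-2\delta(2j+1)}}{2j+1+x},\qquad\kappa>-1.\tag{3}$$

The target $H$ is then the zero-range limit $\delta\to0$ (Sec. III D). Its two-body ground-state energy is $1-\kappa$, which fixes the scattering length [15].

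The trial state $\Omega=\Phi_\uparrow\otimes\Phi_\downarrow$ is a ground state of $H_{\rm f}$ built from real oscillator orbitals, with energy $E_\Omega$. We write $Z(\beta)=\langle\Omega|e^{-\beta H}|\Omega\rangle$. The levels of $H$ are $E_0\le E_1\le\dots$, and $G$ is the gap above its ground eigenspace. The projection of $\Omega$ on that space has squared norm $Q$ and, when $Q>0$, normalized form $\Psi_0$.

Divide $\beta$ into an even number $N_\tau$ of slabs of width $\tau$, which need not be small. A slab configuration $Y$ consists of $m\geq0$ vertices $(y_b,t_b)$ with $0<t_1<\dots<t_m<\tau$. The Dyson series is

$$e^{-\tau H_\delta}=\int dY\;S_Y^{N_\uparrow}\otimes S_Y^{N_\downarrow},\qquad\int dY\equiv\sum_mg^m\int\prod_bdt_b\,d^dy_b,\tag{4}$$

where $S_Y^a=e^{-(\tau-t_m)H_{\rm f}}n(f_{y_m})\cdots n(f_{y_1})e^{-t_1H_{\rm f}}$ acts on $a$ fermions of one species. For $d=2$ the series converges absolutely, since $\|f_y\|$ is a Gaussian in $y$. The case $d=1$ is justified in Sec. III C.

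Introduce

$$u_b=K_{t_b+\delta}(\cdot,y_b),\qquad v_b=K_{\tau-t_b+\delta}(\cdot,y_b),\qquad L_{bc}=K_{t_b-t_c+2\delta}(y_b,y_c)\quad(c<b),$$

with $L_{bc}=0$ for $c\ge b$. The operator $1+\gamma n(f)$ is the exterior power of $1+\gamma|f\rangle\langle f|$. Hence $S_Y^a$ is the coefficient of $\gamma_1\cdots\gamma_m$ in $\wedge^aU_\gamma$, where $\gamma={\rm diag}(\gamma_b)$ and

$$U_\gamma=K_\tau+\sum_{b,c}|v_b\rangle\,[(\gamma^{-1}-L)^{-1}]_{bc}\,\langle u_c|.\tag{5}$$

We represent antisymmetric functions by their values at ordered arguments, using lexicographic order for $d=2$. Since $\det(\gamma^{-1}-L)=\prod_b\gamma_b^{-1}$, the Schur complement formula gives

$$S_Y^a(x,x')=\det\begin{pmatrix}K_\tau(x_i,x'_j)&v_c(x_i)\\-u_b(x'_j)&-L_{bc}\end{pmatrix}.\tag{6}$$

The upper-left block describes a particle that crosses the whole slab without meeting a vertex. It is the only object that we discretize. Take a uniform lattice of $V=N_x^d$ points $\xi_i$, centered on the trap, with spacing $\ell=\sqrt{2\pi/N_x}$. Define $\tilde S_Y^a$ by replacing $K_\tau$ in Eq. (5), or equivalently in Eq. (6), with

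$$B(x,x')=\ell^d\sum_iK_{\tau/2}(x,\xi_i)K_{\tau/2}(\xi_i,x').\tag{7}$$

Nothing is retained beyond the edge of the lattice, which thus acts as a wall. For a full configuration $X=(Y_1,\dots,Y_{N_\tau})$, the lattice transfer matrix and weight are

$$\tilde{\mathcal T}=\int dY\;\tilde S_Y^{N_\uparrow}\otimes\tilde S_Y^{N_\downarrow},\qquad\tilde w(X)=\prod_\sigma\langle\Phi_\sigma|\tilde S_{Y_{N_\tau}}^{N_\sigma}\cdots\tilde S_{Y_1}^{N_\sigma}|\Phi_\sigma\rangle.\tag{8}$$

The exact weight $w$ is defined in the same way from $S_Y$. One samples $X$ with density $\tilde p\propto|\tilde w|$ relative to $dX=\prod_jdY_j$, for example by the usual insertion and removal moves [10].

## III. Technical Aspects of the Method

### A. Evaluation of the weights

We propagate a Slater determinant, stored as a scalar prefactor and $N_\sigma$ orbitals. At the end of a slab each orbital has the form

$$\psi=\ell^d\sum_i\psi_i\,K_{\tau/2}(\cdot,\xi_i)+\sum_b\psi'_b\,v_b.\tag{9}$$

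The next slab is processed in two steps.

1. For each orbital, form a column containing the new lattice values $(K_{\tau/2}\psi)(\xi_i)$, the overlaps $\langle u_b|\psi\rangle$ with the new vertices, and new coefficients $\psi'_b=0$. By the semigroup property, all entries are sums of kernels (1). The lattice-to-lattice matrix $\ell^dK_\tau(\xi_i,\xi_j)$ is a Toeplitz matrix between two diagonal matrices, so a zero-padded FFT applies it exactly.

2. For $b=1,\dots,m$, evaluate $e_b=\langle u_b|\psi\rangle+\sum_{c<b}L_{bc}\psi'_c$ on every column. Choose as pivot the column with the largest $|e_b|$, and subtract multiples of it to make $e_b$ vanish on the others. Multiply the prefactor by the pivot value of $e_b$. Then replace the pivot column by the unit vector with $\psi'_b=1$. If all values of $e_b$ vanish, the weight is zero.

To verify this, let $\mathbf 1_b$ denote that unit vector. Applying the maps $1+\gamma_b\mathbf 1_be_b$ in order and reading the result through Eq. (9) gives Eq. (5) with $B$ in place of $K_\tau$. On a wedge product, the coefficient of $\gamma_b$ is the sum over columns of replacing one column by $\mathbf 1_b$ times its value of $e_b$. The elimination preserves the wedge product and leaves only one such term.

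The initial and final overlaps are explicit because the trial orbitals are eigenfunctions of $h$. If slab $j$ contains $m_j$ vertices, the number of arithmetic operations is

$$O\Big(N\sum_{j=1}^{N_\tau}\big[V\ln V+m_jV+m_j^2\big]+N^2(V+m_{N_\tau}+N)\Big).\tag{10}$$

### B. Lattice and wall errors

Let $\Delta=B-K_\tau$, and let $|\Delta|$ be the operator with kernel $|\Delta(x,x')|$. Put

$$\theta=\tanh(\tau/2),\qquad q=e^{-\pi\theta N_x/2},$$

and assume $\theta N_x\ge1$ throughout.

**Lemma 1.** *The norm of $|\Delta|$ is at most $\rho=(1+3q/\theta)^d-1$.*

*Proof.* Let $d=1$. As a function of $\xi$, the product $K_{\tau/2}(x,\xi)K_{\tau/2}(\xi,x')$ equals $K_\tau(x,x')$ times a normalized Gaussian of variance $\theta/2$. On the infinite lattice, Poisson summation therefore bounds the error pointwise by

$$2K_\tau(x,x')\sum_{r\ge1}e^{-\pi^2\theta r^2/\ell^2}\le\frac{2q}{1-q}K_\tau(x,x').$$

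The points beyond the wall lie at $|\xi|=(N_x/2+r+\tfrac12)\ell$, $r\ge0$, where $\xi^2\ge\pi N_x/2+2\pi(r+\tfrac12)$. They contribute a positive operator with a nonnegative kernel. Its norm is at most its trace,

$$\ell\sum_\xi\frac{e^{-\theta\xi^2}}{\sqrt{2\pi\sinh\tau}}\le\frac{q}{\sinh(\pi\theta)\sqrt{N_x\sinh\tau}}\le\frac{q}{\sqrt2\,\pi\theta}.$$

Here we used $\sinh\tau\ge2\theta$. Since $q\le e^{-\pi/2}$ and $\|K_\tau\|\le1$, the two errors total less than $3q/\theta$. For $d=2$, both $B$ and $K_\tau$ are tensor squares. ∎

The next lemma transfers this estimate to the interacting system. Let $E(a,a')$ be the ground-state energy of $H_\delta$ with $a$ up and $a'$ down particles, and define

$$\mathfrak r=\sum_{(p,p')\ne(0,0)}\binom{N_\uparrow}{p}\binom{N_\downarrow}{p'}\rho^{p+p'}e^{-\tau E(N_\uparrow-p,N_\downarrow-p')}.\tag{11}$$

**Lemma 2.** *The operator $\tilde{\mathcal T}$ is compact and self-adjoint, and $\|\tilde{\mathcal T}-e^{-\tau H_\delta}\|\le\mathfrak r$. For $d=1$, the kernels $S_Y^a$ are nonnegative, and the operator $\mathcal R$ with kernel*

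$$\int dY\,\big|\tilde S_Y^{N_\uparrow}\otimes\tilde S_Y^{N_\downarrow}-S_Y^{N_\uparrow}\otimes S_Y^{N_\downarrow}\big|$$

*also has norm at most $\mathfrak r$.*

*Proof.* Expand the modified determinant (6) in $\Delta$. Every complementary minor is again of the form (6), with fewer particles:

$$\tilde S_Y^a(x,x')=\sum_{|I|=|I'|}(-1)^{\sum I+\sum I'}\det\Delta(x_I,x'_{I'})\;S_Y^{a-|I|}(x_{I^c},x'_{I'^c}).\tag{12}$$

Let $J_p$ regard an antisymmetric function of $a$ arguments as a function of two separately ordered groups, of sizes $p$ and $a-p$. There are $\binom ap$ ways to interleave the groups, so $\|J_p\|^2=\binom ap$. Equation (12) reads

$$\tilde S_Y^a=\sum_pJ_p^\dagger\big(\wedge^p\Delta\otimes S_Y^{a-p}\big)J_p.$$

The factors $\Delta$ do not depend on $Y$, so the vertex integral can be performed with Eq. (4):

$$\tilde{\mathcal T}=\sum_{p,p'}(J_p\otimes J_{p'})^\dagger\Big[\wedge^p\Delta\otimes\wedge^{p'}\Delta\otimes e^{-\tau H_\delta}\big|_{N_\uparrow-p,N_\downarrow-p'}\Big](J_p\otimes J_{p'}).\tag{13}$$

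Each term is compact and self-adjoint. The term $p=p'=0$ is $e^{-\tau H_\delta}$, and the others are bounded by Eq. (11).

For $d=1$, the kernel of $e^{-tH_{\rm f}}$ is $\det K_t(x_i,x'_j)$, which is positive at ordered arguments [16]. Also $n(f_y)=\sum_i\delta(x_i-y)$ is nonnegative, so $S_Y^a\ge0$ pointwise. To bound $\mathcal R$, drop the signs in Eq. (12) and replace $\det\Delta$ by the permanent of $|\Delta|$. This permanent is the kernel of $|\Delta|^{\otimes p}$ on symmetric functions, and has norm at most $\rho^p$. The norm of $J_p$ is unchanged when its signs are dropped, so the same estimate applies. It also justifies the exchanges of integration. ∎

### C. One dimension: bounds on the interacting gas

Define

$$\mathcal E=3gN^{3/2}+18g^2N,\qquad\mu=2N+\frac{\mathcal E}{4N}.\tag{14}$$

**Lemma 3.** *Consider the sectors $a\le N_\uparrow$, $a'\le N_\downarrow$.*

*(a) Every normalized state satisfies $\langle W\rangle^2\le18N\langle H_{\rm f}\rangle$, and each ground state satisfies $g\langle W\rangle\le\mathcal E$.*

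*(b) Adding one particle within these sectors raises the ground-state energy by at most $\mu$.*

*(c) The overlap satisfies $Q\ge e^{-2\mathcal E}$, and $E_\Omega-E_0\le\mathcal E$.*

*Proof.* (a) We use Neumann bracketing in the manner of Ref. [17]. Fix $\lambda>0$ and cut the line into intervals of length $1/\lambda$. On one interval, for any $\alpha>0$,

$$|f(y)|^2\le(\lambda+1/\alpha)\|f\|^2+\alpha\|f'\|^2.$$

The form $|f(y)|^2-\alpha\|f'\|^2$ is nonpositive when $f(y)=0$, so it has at most one positive eigenvalue. By the Pauli principle, a species with kinetic energy $T$ in the interval obeys $\sum_i\delta(x_i-y)\le2\alpha T+\lambda+1/\alpha$.

Apply this to the more numerous species in the interval, and sum over the $k\geq1$ particles of the other species. The choice $\alpha=1/(4\lambda k)$ gives $\lambda W\le T/2+\lambda^2k(1+4k)$. Moreover $T\ge\frac{\pi^2\lambda^2}{2}\sum_{j<k}j^2$. Thus

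$$T-\lambda W\ge\lambda^2k\Big[\frac{\pi^2}{24}(k-1)(2k-1)-1-4k\Big]\ge-9\lambda^2k,$$

the bracket being smallest at $k=3$. Summing over intervals gives $\lambda W\le H_{\rm f}+\frac92\lambda^2N$. Optimizing $\lambda$ proves the first claim.

In a ground state the variational principle gives $\langle H_{\rm f}\rangle\le N^2/2+g\langle W\rangle$. Hence $(g\langle W\rangle)^2\le9g^2N^3+18g^2N\,(g\langle W\rangle)$, which implies $g\langle W\rangle\le\mathcal E$.

(b) Take expectations in the ground state of the sector $(a,a')$. Let $c_j^\dagger$ create an up particle in the oscillator orbital $\phi_j$, $0\le j<2N$. Set $\mathcal N=\sum_j\langle c_jc_j^\dagger\rangle\ge N$. In the sense of quadratic forms,

$$\mathcal N\,[E(a+1,a')-E(a,a')]\le\sum_j\langle c_j[H,c_j^\dagger]\rangle\le2N\mathcal N-g\sum_j\langle c_j[W,c_j^\dagger]\rangle.$$

Let $\Pi(y)=\sum_j\phi_j(y)^2$ and $c(y)=\sum_j\phi_j(y)c_j$, so that $\|c(y)\|^2=\Pi(y)$. Put $I=\int\Pi(y)\langle n_\downarrow(y)\rangle dy$. The Cauchy-Schwarz inequality gives

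$$\sum_j\langle c_j[W,c_j^\dagger]\rangle=I-\int\langle\psi_\uparrow^\dagger(y)\,n_\downarrow(y)\,c(y)\rangle\,dy\ge I-\sqrt{I\langle W\rangle}\ge-\frac{\langle W\rangle}{4},$$

where $\psi_\sigma(y)$ is the field operator. Part (a) now yields the bound $\mu$. Down particles are treated identically.

(c) On the convex region where each species is ordered, $\Omega$ and $\Psi_0$ are positive. For $\Psi_0$ this follows from the positive kernel of $e^{-\tau H}$. The function $\Omega$ is a Gaussian times two Vandermonde determinants, so $-\ln\Omega^2-|x|^2$ is convex there.

For such a measure, the logarithmic Sobolev inequality [18] states that $\int f^2\ln f^2\,\Omega^2\le\int|\nabla f|^2\Omega^2$ whenever $\int f^2\Omega^2=1$. Take $f=\Psi_0/\Omega$, approximating $\Psi_0$ in form norm by smooth functions supported inside the region. Together with Jensen's inequality, this gives

$$-\ln Q\le\int\Psi_0^2\ln f^2\le2\langle H_{\rm f}-E_\Omega\rangle\le2g\langle W\rangle\le2\mathcal E.$$

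Finally, $E_0=\langle H_{\rm f}\rangle-g\langle W\rangle\ge E_\Omega-\mathcal E$. ∎

The first claim of (a) also justifies Eq. (4). Write $W=A^\dagger A$ with $(A\Psi)(y)=\psi_\downarrow(y)\psi_\uparrow(y)\Psi$. Then $\|Ae^{-tH_{\rm f}}\|\le Ct^{-1/4}$, so the $m$th term has norm at most $C^m\tau^{m/2}/\Gamma(1+m/2)$. The Laplace transform of the series is the Neumann series for the resolvent of the form sum $H$.

### D. Two dimensions: the zero-range limit

The planar zero-range Hamiltonian was constructed in Refs. [19,20], and norm-resolvent convergence to it is proved in Refs. [21]. We use the resolvent framework of those works. For our regulator in a trap we need a power-law rate, which we now derive. Constants may depend on $N$, $\kappa$ and $\tau$.

**Lemma 4.** *There are $z$, $\delta_0$ and $C$ such that the following hold for $0<\delta\le\delta_0$ in every sector with at most $N$ particles.*

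*(a) $H_\delta>-z$, and this remains true when $2/g$ is lowered by $1$.*

*(b) $\|e^{-\tau H_\delta}-e^{-\tau H}\|\le C\delta^{1/4}\ln(1/\delta)$.*

*Proof.* We treat the particles as distinguishable and restrict to antisymmetric functions at the end.

*Resolvent formula.* For an up-down pair $\alpha$, let $r_\alpha$ and $R_\alpha$ be the difference and sum of the two positions, divided by $\sqrt2$. Let $A_\alpha$ restrict a function to $r_\alpha=0$. On the remaining coordinates define $\Lambda_\alpha=H_{\rm f}-h_{r_\alpha}+z$, with $z\ge\max(1,\kappa)$. Then

$$gW=\frac g2\sum_\alpha A_{\alpha\delta}^\dagger A_{\alpha\delta},\qquad A_{\alpha\delta}=e^{-\delta h_{R_\alpha}}A_\alpha e^{-\delta h_{r_\alpha}}.$$

Collect the pairs into $A_\delta$ and $\Lambda=\oplus_\alpha\Lambda_\alpha$, and put $\Gamma_\delta=A_\delta(H_{\rm f}+z)^{-1}$. Whenever $\Theta_\delta=2/g-\Gamma_\delta A_\delta^\dagger$ is strictly positive, we have $H_\delta>-z$ and

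$$(H_\delta+z)^{-1}=(H_{\rm f}+z)^{-1}+\Gamma_\delta^\dagger\Theta_\delta^{-1}\Gamma_\delta.\tag{15}$$

Split $\Theta_\delta=\Theta^{\rm d}_\delta-\Theta^{\rm o}_\delta$ into diagonal and off-diagonal parts in $\alpha$. The $s$-wave states of $h_r$ have energy $2j+1$ and squared amplitude $1/\pi$ at the origin. Therefore

$$\Theta^{\rm d}_\delta=F_\delta(\kappa)-e^{-2\delta h_R}F_\delta(\Lambda),\qquad\Theta^{\rm d}_0\equiv\frac1\pi\sum_{j\ge0}\frac{\Lambda-\kappa}{(2j+1+\kappa)(2j+1+\Lambda)}.$$

With $\Theta^{\rm o}_0$ given by Eq. (18) below, Eq. (15) at $\delta=0$ is the standard definition of the zero-range Hamiltonian $H$.

*Diagonal terms.* We use $1-e^{-x}\le x^{1/4}$, the bound $F_\delta(\Lambda)\le F_\delta(\kappa)\le C\ln(1/\delta)$, and the fact that $h_R\le\Lambda$ commutes with $\Lambda$. The difference $\Theta^{\rm d}_0-\Theta^{\rm d}_\delta$ equals the series for $\Theta^{\rm d}_0$ with factors $1-e^{-2\delta(2j+1)}$ inserted, minus $(1-e^{-2\delta h_R})F_\delta(\Lambda)$. Hence

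$$\|(\Theta^{\rm d}_0-\Theta^{\rm d}_\delta)\Lambda^{-1/4}\|\le C\delta^{1/4}\ln(1/\delta).\tag{16}$$

The same $s$-wave expansion gives

$$\|\Lambda^{1/4}\Gamma_\delta\|^2\le C\sup_{x\ge1}\sum_j\frac{x^{1/2}}{(2j+1+x)^2}\le C,\qquad\|\Gamma_0-\Gamma_\delta\|^2\le C\sum_j\frac{\delta^{1/2}}{(2j+2)^{3/2}}\le C\delta^{1/2}.\tag{17}$$

*Off-diagonal terms.* Put $k_t=K_t(\cdot,0)$. For $\alpha\ne\alpha'$,

$$\langle\chi|\Theta^{\rm o}_\delta|\chi'\rangle=2\int_0^\infty dt\,\big\langle k_{t+\delta}(r_\alpha)\,e^{-t\Lambda_\alpha-\delta h_{R_\alpha}}\chi\,\big|\,k_{t+\delta}(r_{\alpha'})\,e^{-t\Lambda_{\alpha'}-\delta h_{R_{\alpha'}}}\chi'\big\rangle.\tag{18}$$

We can write $r_{\alpha'}=c\,r_\alpha+c'u$, where $c'\ge\sqrt3/2$ and $u$ is an orthonormal coordinate complementary to $r_\alpha$. The fractional Hardy inequality in the plane [22] states that $\||u-u_0|^{-3/4}f\|\le C\|(-\nabla_u^2)^{3/8}f\|$. Also $-\nabla_u^2\le2\Lambda_\alpha$, and the power $3/4$ is operator monotone. Multiply one side of an inner product by $(|r_\alpha|/|r_{\alpha'}|)^{3/4}$ and the other by its inverse. For arbitrary product functions, Cauchy-Schwarz then yields

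$$|\langle k(r_\alpha)\chi|k'(r_{\alpha'})\chi'\rangle|\le C\,\||r|^{3/4}k\|\,\||r|^{3/4}k'\|\,\|\Lambda^{3/8}\chi\|\,\|\Lambda^{3/8}\chi'\|.\tag{19}$$

Equation (1) gives $\||r|^{3/4}k_t\|\le Ct^{-1/8}$ and $\||r|^{3/4}\partial_tk_t\|\le Ct^{-9/8}$. Consequently $\||r|^{3/4}(k_t-k_{t+\delta})\|\le Ct^{-1/8}(\delta/t)^{1/4}$. For $\nu<3/8$, the spectral theorem gives

$$\int_0^\infty t^{-1/4-2\nu}\,\|\Lambda^{3/8}e^{-t\Lambda}\chi\|^2\,dt=C_\nu\|\Lambda^\nu\chi\|^2.\tag{20}$$

Insert Eq. (19) in Eq. (18) and apply Cauchy-Schwarz in $t$, using Eq. (20) with $\nu$ and $-\nu$. This proves

$$\|\Lambda^\nu\Theta^{\rm o}_\delta\Lambda^{-\nu}\|\le C_0\qquad(\nu=0,\pm\tfrac14),\tag{21}$$

with $C_0$ independent of $z$ and of $\delta\ge0$.

The difference $\Theta^{\rm o}_0-\Theta^{\rm o}_\delta$ telescopes into four terms. Two contain $k_t-k_{t+\delta}$; for these use Eq. (20) with $\nu=0$ on $\chi$ and $\nu=1/4$ on $\chi'$. The other two contain $1-e^{-\delta h_R}\le(\delta\Lambda)^{1/4}$. If this factor acts on $\chi$, use $\nu=-1/4$ on the left and $\nu=1/4$ on the right. If it acts on $\chi'$, use $\nu=0$ on both sides. Each term is at most $C\delta^{1/4}\|\chi\|\|\Lambda^{1/4}\chi'\|$, so

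$$\|(\Theta^{\rm o}_0-\Theta^{\rm o}_\delta)\Lambda^{-1/4}\|\le C\delta^{1/4}.\tag{22}$$

*Inversion.* We have $\Theta^{\rm d}_\delta\ge F_\delta(\kappa)-F_\delta(z)$. The limit of the right side as $\delta\to0$ grows logarithmically with $z$. Choose $z$, and then $\delta_0$, so that $\Theta^{\rm d}_\delta\ge C_0+2$ for $0\le\delta\le\delta_0$. Then $\Theta_\delta\ge2$, which proves (a).

Since $\Theta^{\rm d}_\delta$ commutes with $\Lambda$, Eq. (21) and a Neumann series give $\|\Lambda^{1/4}\Theta_0^{-1}\Lambda^{-1/4}\|\le1$. The difference between Eq. (15) at $\delta$ and at $0$ is

$$\mathcal D=(\Gamma_\delta-\Gamma_0)^\dagger\Theta_0^{-1}\Gamma_0+\Gamma_\delta^\dagger\Theta_\delta^{-1}(\Theta_0-\Theta_\delta)\Theta_0^{-1}\Gamma_0+\Gamma_\delta^\dagger\Theta_\delta^{-1}(\Gamma_\delta-\Gamma_0).$$

Equations (16), (17) and (22) give $\|\mathcal D\|\le C\delta^{1/4}\ln(1/\delta)$. The limit is compact and is at least $(H_{\rm f}+z)^{-1}$. It is therefore injective and defines a self-adjoint $H$ with discrete spectrum. Finally,

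$$\frac1{\lambda-H}-\frac1{\lambda-H_\delta}=\frac{H+z}{\lambda-H}\,\mathcal D\,\frac{H_\delta+z}{\lambda-H_\delta}.$$

Integrating against $e^{-\tau\lambda}$ along a contour at unit distance from $[-z,\infty)$ proves (b). ∎

## IV. Results and Discussion

From now on we take $\delta=q^5$ for $d=2$. We first compare spectra, writing the $\nu$th largest eigenvalue of $\tilde{\mathcal T}$ as $e^{-\tau\tilde E_\nu}$, starting from $\nu=0$.

**Theorem 1.** *For all $N_\uparrow$ and $N_\downarrow$,*

$$\|\tilde{\mathcal T}-e^{-\tau H}\|\le\eta\,e^{-\tau E_0},\qquad\eta=\begin{cases}\big(1+3q\,e^{\tau\mu}/\theta\big)^N-1,&d=1,\\[2pt]Cq,&d=2,\end{cases}\tag{23}$$

*where $q=\exp[-\frac\pi2\tanh(\frac\tau2)N_x]$. For $d=2$, $N_x$ is assumed sufficiently large and $C$ depends on $N,\kappa,\tau$. Whenever $\eta e^{\tau(E_\nu-E_0)}\le1/2$,*

$$|\tilde E_\nu-E_\nu|\le\frac2\tau\,\eta\,e^{\tau(E_\nu-E_0)}.$$

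*Proof.* For $d=1$, Lemma 3(b) gives $E(N_\uparrow-p,N_\downarrow-p')\ge E_0-(p+p')\mu$. The binomial theorem applied to Eq. (11) gives $\mathfrak r\le\eta e^{-\tau E_0}$. For $d=2$, Lemma 4(a) gives $\mathfrak r\le Cq$, and Lemma 4(b) adds at most $Cq^{5/4}\ln(1/q)\le C'q$. Lemma 2 now proves Eq. (23). The eigenvalue bound follows from the min-max principle. ∎

Equation (23) includes the errors from the spacing, the walls, the slab width and the cutoff. It also quantifies the choice of basis raised in Ref. [1]. In one dimension, any operator of rank $N_x$ differs from $K_\tau$ by at least $e^{-\tau(N_x+1/2)}$ in norm. Thus no basis, including the oscillator basis, improves the exponent of Lemma 1 by more than the factor $2\tau/(\pi\theta)$, which tends to $4/\pi$ as $\tau\to0$.

We next turn to the sampled quantities. For the energy we use the familiar relation between empty configurations and ratios of partition functions. Let $\tilde P$ be the probability under $\tilde p$ that no vertex occurs before time $s$, and set

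$$\tilde E=E_\Omega+s^{-1}\ln\tilde P.\tag{24}$$

For the density, take $O=\sum_i\varphi(x_i)$ with $|\varphi|\le1$, for instance the particle number in a bin. Let $\tilde O(X)$ be the usual estimator: the matrix element in Eq. (8) with $O$ inserted at time $\beta/2$, divided by $\tilde w(X)$. The accuracy is governed by

$$\zeta=\big[(1+\eta)^{N_\tau}-1\big]/Q.$$

**Theorem 2.** *Suppose $\zeta\le1/6$.*

*(i) Let $d=1$, with any $g>0$ and any polarization. Take $s=\min(\tau,1/\mathcal E)$, and clip $\tilde O$ to $[-N,N]$. Then $\tilde p$ is within total variation distance $\zeta$ of the exact positive measure $w/Z$. The average sign of $\tilde w$ is at least $1-2\zeta$ and may be ignored. Moreover,*

$$|\tilde E-E_0|\le\frac{6\zeta}{s}+\frac{e^{-(\beta-s)G}}{Qs},\qquad\big|\langle\tilde O\rangle_{\tilde p}-\langle\Psi_0|O|\Psi_0\rangle\big|\le5N\zeta+\frac{2Ne^{-\beta G/2}}{\sqrt Q},$$

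*and every slab satisfies $\langle2^{m_j}\rangle_{\tilde p}\le2e^{2(1+\tau)\mathcal E}$.*

*(ii) Let $d=2$, $\Phi_\uparrow=\Phi_\downarrow$ and $s=\tau$, and assume $Q>0$. Then $\tilde w\ge0$. For sufficiently small $\zeta$, both errors are at most $C(\zeta+e^{-\beta G/2})$, and $\langle m_j^2\rangle_{\tilde p}\le CN_x^2$. Here $C$ is independent of $\beta$ and $N_x$.*

*Proof.* In either dimension, the spectral theorem gives

$$Q\le e^{\beta E_0}Z(\beta)\le Q+e^{-\beta G},\qquad Z(\beta)\le e^{-sE_0}Z(\beta-s).$$

Put $P=e^{-sE_\Omega}Z(\beta-s)/Z(\beta)$. These inequalities imply

$$P\ge e^{-s(E_\Omega-E_0)},\qquad0\le E_\Omega+s^{-1}\ln P-E_0\le\frac{e^{-(\beta-s)G}}{Qs}.\tag{25}$$

The sine of the angle between $e^{-\beta H/2}\Omega$ and $\Psi_0$ is at most $e^{-\beta G/2}/\sqrt Q$. This accounts for the projection error in $O$.

(i) Let $\mathcal T=e^{-\tau H}$. Since $\Omega$ and the kernels $S_Y$ are nonnegative, expanding the product in Eq. (8) and applying Lemma 2 gives

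$$\int|\tilde w-w|\,dX\le\langle\Omega|(\mathcal T+\mathcal R)^{N_\tau}-\mathcal T^{N_\tau}|\Omega\rangle\le\zeta Q\,e^{-\beta E_0}\le\zeta Z.\tag{26}$$

Hence $\|\tilde p-w/Z\|_1\le2\zeta$, and the average sign is at least $(1-\zeta)/(1+\zeta)$. Under $w/Z$, the probability of no vertex before time $s$ is exactly $P$, because $\Omega$ is an eigenstate of $H_{\rm f}$. Lemma 3(c) gives $P\ge1/e$. Thus $|\tilde P-P|\le\zeta$ implies $|\ln(\tilde P/P)|\le6\zeta$.

By positivity, the exact estimator satisfies $|O(X)|\le N$. Inserting $O$ in Eq. (26) bounds the integrated difference of the two numerators by $N\zeta Z$. It follows that $\int|\tilde w|\,|\tilde O-O(X)|\,dX\le2N\zeta Z$, and clipping can only reduce this. The lattice bias in $O$ is therefore at most $2N\zeta/(1-\zeta)+2N\zeta\le5N\zeta$.

Inserting $2^{m_j}$ doubles $g$ in slab $j$. Lemma 3(a) at coupling $2g$ shows that doubling lowers each $E(a,a')$ by at most $2\mathcal E$. The bound on $\|\mathcal T\|+\|\mathcal R\|$ in that slab thus grows by at most $e^{2\tau\mathcal E}$. This gives $\langle2^{m_j}\rangle\le e^{2\tau\mathcal E}(1+\zeta)/[(1-\zeta)Q]$, and Lemma 3(c) completes the estimate.

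(ii) The weight is the square of a real number, and the numerator of $\tilde O$ vanishes wherever it does. With $\tilde Z=\langle\Omega|\tilde{\mathcal T}^{N_\tau}|\Omega\rangle$, we therefore have

$$\tilde P=\frac{\langle\Omega|\tilde{\mathcal T}^{N_\tau-1}(\wedge^{N/2}B\otimes\wedge^{N/2}B)|\Omega\rangle}{\tilde Z},\qquad\langle\tilde O\rangle_{\tilde p}=\frac{\langle\Omega|\tilde{\mathcal T}^{N_\tau/2}O\,\tilde{\mathcal T}^{N_\tau/2}|\Omega\rangle}{\tilde Z}.$$

By Theorem 1 and Lemma 1, the numerators and the denominator differ from their exact values by at most $C\zeta e^{-\beta E_0}$. Since $Z\ge Qe^{-\beta E_0}$, the error bounds follow from Eq. (25) and the angle estimate.

Define $g'$ by $2/g'=2/g-1$, so that $g'/g\ge e^{g/2}$. Lemmas 2 and 4(a) bound $\|\tilde{\mathcal T}\|$ at coupling $g'$ uniformly in $N_x$. Inserting $(g'/g)^{m_j}$ changes the coupling to $g'$ in one slab, so $\langle e^{gm_j/2}\rangle\le C$. Hence $\langle m_j^2\rangle\le C/g^2\le C\ln^2(1/\delta)\le CN_x^2$. ∎

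The last estimate explains the efficiency in two dimensions. The cutoff error falls as a power of $\delta$, while the number of vertices grows at most as $\ln(1/\delta)$. The lattice never has to resolve the interaction range $\sqrt\delta$.

We can now count operations, taking $\tau=1$. In one dimension, $\zeta\le\varepsilon\le1/6$ holds as soon as

$$N_x\ge\frac{2}{\pi\theta}\Big[\mu+2\mathcal E+\ln\frac{6NN_\tau}{\theta\varepsilon}\Big].\tag{27}$$

Theorem 2 gives $\langle m_j^2\rangle=O((1+\mathcal E)^2)$. By Eq. (10), the mean cost of a weight is then

$$O\big(\beta NN_x(1+\mathcal E+\ln N_x)+N^2N_x\big),$$

which is polynomial in $N$ and $g$. In two dimensions, $N_x=O(\ln(\beta/\varepsilon))$ suffices and the mean cost is $O(\beta N_x^3)$. Choosing $\beta=O(\ln(1/\varepsilon))$ gives the following.

**Corollary.** *For a fixed system covered by Theorem 2, the ground-state energy and density are obtained with bias at most $\varepsilon$ at a mean cost per configuration of*

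$$O\big(\ln^2(1/\varepsilon)\ln\ln(1/\varepsilon)\big)\quad(d=1),\qquad O\big(\ln^4(1/\varepsilon)\big)\quad(d=2).$$

Measuring a rectangular bin fits within these bounds. It requires matrix elements between the Gaussians of Eq. (9), which are error functions, and costs $O((V+m)^2)$ at fixed $N$.

For comparison, a lattice with error $N_x^{-p}$ needs of order $\varepsilon^{-d/p}$ sites, even before its time step is refined. Direct evaluation of the continuum determinants [12] is cubic in $\beta$, whereas Eq. (10) is linear. The energy estimator (24) is based on a zero-or-one variable whose mean is bounded away from zero, and the one-dimensional density estimator is bounded. These estimators therefore avoid the infinite-variance problem of determinantal methods [23]. For the two-dimensional density we control only the mean.

## V. Summary and Conclusions

We have shown that a finite uniform lattice with FFT propagation can reproduce the continuum spectrum of a trapped Fermi gas with exponentially small error, provided the interaction vertices are kept off the lattice. The numerical agreement reported in Ref. [1] for a few unpolarized fermions is thereby replaced by a method with a proved convergence rate, for every particle number, attraction and polarization in one dimension. The same construction reaches the two-dimensional zero-range limit, without a sign problem for the unpolarized gas, at polylogarithmic cost per configuration.

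The theorems bound the bias and the arithmetic cost of a configuration. They do not bound autocorrelation times or rounding errors. In two dimensions the constants are not explicit in $N$, and we assume a nonzero trial overlap, as is usual in projector methods. The construction uses the closed form of the oscillator propagator. Other traps, repulsive interactions and three dimensions are not treated here.
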